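# Optimal Model-Independent Enhancement of Supervised and Anomaly-Detection Searches for Higgs Boson Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supervised classifiers and autoencoders both increase the significance of searches for heavy resonances decaying to Higgs bosons, but neither is best for all signals. We show that both can be improved for every production model at once, without simulating new physics. Given any event selection, we use the known $H\to b\bar b$ decay distribution to construct a one-parameter likelihood fit. Its expected significance depends on the signal only through the yield of the original selection, and is strictly larger than that of the original count. No analysis, even a fully supervised one, can guarantee more. For small signals the gain is a closed-form factor determined by the background and the selection. The results are analytic and exact for an idealized reconstruction, and the effect of jet energy mismeasurement is bounded. No simulations are reported.

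## 1 Introduction

Many extensions of the Standard Model (SM) contain a heavy scalar $X$ that decays to two or more Higgs bosons. The masses and decay chains vary widely among these beyond-the-SM (BSM) theories, so a search should remain sensitive to signals for which it was not designed.

Two machine learning (ML) strategies are in common use. A supervised classifier (SC) is trained on a chosen BSM signal, while anomaly detection (AD) with an autoencoder needs only SM events [2,3]. Chekanov, Islam and Luongo [1] compared the two with identical inputs in the $b\bar b\ell\ell$ final state. Their SC was the better method for its training process, $X\to HH$, especially at low mass. Their autoencoder was slightly better for the untrained process $X\to SH\to HHH$ at high mass.

Other work has broadened the coverage with weak supervision in Higgs final states [4], ensembles of anomaly detectors [5] and multiple testing [6]; see Ref. [7] for a review. These gains are established on lists of benchmarks and need not hold for other signals. For example, the ensembles of Ref. [5] are robust, but usually give up some performance relative to their best member.

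This article gives an improvement that holds for every signal containing $H\to b\bar b$, and proves that its size is the largest possible. New physics determines how the Higgs boson is produced, but a narrow scalar carries no memory of its production into its decay. An event weight can therefore be redistributed over the decay configurations without changing its response to any signal. We find the best redistribution. It applies to the SC and AD selections of Ref. [1], and to any other fixed selection, ensemble or binned fit.

Several ingredients are known. Optimal event weights go back to Barlow [8]. Our small-signal weight is a conditional version of the minimum-variance weights used for factorizing signals [9,10]. The optimality proof uses a least favourable alternative [11], and the finite-sample implementation uses exchangeable copies of an event [12]. Networks that contrast events with transformed copies were studied in Ref. [13]. Known decay angles were used for anomaly detection in Ref. [14], and top-quark mass constraints for di-Higgs searches in Ref. [15]. To our knowledge, the exact optimal improvement of an arbitrary Higgs search, and the resolution bound that accompanies it, are new.

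## 2 Event Model

Events form a Poisson process, with intensity $b$ under the SM and $b+s$ when a signal is present. For a function $w$ of the event we write $b(w)=\int w\,db$, and similarly $s(w)$. As in Ref. [1], the background is treated as known.

### 2.1 Signal models

The two $b$-jets of the Higgs candidate are treated as massless, with momenta

$$p_\pm=\frac m2\,(u\pm n).$$

Here $m$ is the mass of the pair, $u$ is its four-velocity, and $n$ is a unit direction in its rest frame. Let $o$ denote all other visible objects. An event is written as $x=(y,z)$, with production variables $y=(u,o)$ and decay variables $z=(m,n)$. The set of events sharing one value of $y$ is called an *orbit*.

In the narrow-width approximation, the amplitude is a product of a production factor and a decay factor. No spin index connects them, and the spin-summed decay probability does not depend on $n$. Hence $n$ is isotropic and independent of $y$ in every model. We describe the measured mass by a known line shape $g(m)$, which may also depend on $y$.

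Let $\epsilon(y,z)\le1$ be the preselection efficiency. It includes the jet thresholds, isolation, $b$-tagging, the rule for choosing the pair, and the mass window. After preselection, the decay variables follow the probability law

$$q_y(dz)\propto\epsilon(y,z)\,g(m)\,dm\,d\Omega_n .$$

A *Higgs signal* is any intensity of the form

$$s(dx)=\pi(dy)\,q_y(dz),\tag{2.1}$$

where $\pi$ is an arbitrary finite measure. This includes correctly paired $X\to HH$ and $X\to SH$ events for all masses and couplings. Mismeasurement and wrong pairings are discussed at the end of Section 3.

### 2.2 Background

Let $\mu$ be the background intensity in $y$, and write

$$b(dx)=\mu(dy)\,\beta(x)\,q_y(dz),\qquad \int\beta\,dq_y=1 .$$

The function $\beta$ compares the background with a true Higgs decay on the same orbit. We assume that $\beta>0$ and that

$$K(y)=\int\frac{dq_y}{\beta}$$

is finite, so that some background populates every decay configuration. Jensen's inequality gives $K\ge1$.

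### 2.3 Event processing for ML inputs

A *re-decay* of an event keeps $y$ and draws a new $z$ from $q_y$. The missing transverse momentum and the ML inputs, such as the rapidity–mass matrix of Ref. [1], are then recomputed.

Background events and their re-decays have the same distribution of $y$, and their density ratio is $\beta$. A classifier that separates the two samples with minimal cross-entropy therefore has log-odds $\ln\beta$. Its training needs only SM events.

### 2.4 Unsupervised autoencoder and supervised classifier

An *analysis* is a fixed, bounded event weight $\varphi\ge0$ with $b(\varphi)>0$. For the SC and AD selections, $\varphi$ equals one when the network output passes its threshold and zero otherwise. We call such an analysis a *cut*. Nothing is assumed about the architecture or quality of the network.

Define the orbit mean

$$a(y)=\int\varphi\,dq_y .$$

For a cut, this is the fraction of re-decays that pass. By Eq. (2.1), the signal yield is

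$$S=s(\varphi)=\int a\,d\pi .\tag{2.2}$$

Two weights with the same orbit mean thus respond identically to every Higgs signal.

### 2.5 Re-decay fit

For $\theta\ge0$, define $\tau_\theta(y)\ge0$ and $w_\theta(x)$ by

$$\int\ln\Big(1+\frac{\tau_\theta(y)}{\beta}\Big)dq_y=\theta\,a(y),\qquad w_\theta(x)=\ln\Big(1+\frac{\tau_\theta(y)}{\beta(x)}\Big).\tag{2.3}$$

As a function of $\tau$, the integral is continuous, is at most $\tau K$, and increases strictly from $0$ to $\infty$. The solution therefore exists and is unique. Since $\ln(1+\tau/\beta)$ is convex in $\beta$, Jensen's inequality gives

$$\tau_\theta\le e^{\theta a}-1 .\tag{2.4}$$

The *re-decay fit* tests $b$ against the one-parameter family $e^{w_\theta}b$. Its likelihood-ratio statistic for observed events $x_i$ is

$$T=2\sup_{\theta\ge0}\Big\{\sum_i w_\theta(x_i)-b\big(e^{w_\theta}-1\big)\Big\}.\tag{2.5}$$

No BSM model enters this construction beyond any already used to define $\varphi$.

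## 3 Results

Sensitivity is measured by the Asimov significance [16], the square root of the likelihood-ratio statistic evaluated on the expected data $b+s$. Put $\psi(t)=e^t-1-t$. For a single weight, tested through the family $e^{\theta\varphi}b$, this significance is

$$Z[\varphi]^2=2\sup_{\theta\ge0}\big\{\theta S-b(\psi(\theta\varphi))\big\}.\tag{3.1}$$

For a cut with background $B=b(\varphi)$, the maximum is at $\theta=\ln(1+S/B)$, and

$$Z[\varphi]^2=2\big[(S+B)\ln(1+S/B)-S\big].$$

This is the figure of merit of Ref. [1]. A binned fit with yields $S_j$ and $B_j$ corresponds to $\varphi=\ln(1+S_j/B_j)$ in bin $j$.

For a signal with $r=ds/db$, maximizing $rw-\psi(w)$ at each point gives, for every weight $w$,

$$2\big\{s(w)-b(\psi(w))\big\}\le Z_{\rm opt}^2\equiv2\int\big[(1+r)\ln(1+r)-r\big]\,db .\tag{3.2}$$

Equality holds at $w=\ln(1+r)$. Thus $Z_{\rm opt}$ is the significance of a perfect supervised classifier used in an unbinned fit, and it bounds that of every analysis. We set $Z_{\rm opt}=\infty$ if $r$ does not exist.

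Finally, define

$$\Psi(\theta)=b(\psi(w_\theta)),\qquad Z_*(S)^2=2\sup_{\theta\ge0}\{\theta S-\Psi(\theta)\}.$$

**Theorem 1.** *Let $\varphi$ be any analysis and let $S>0$.*

*(a) For every Higgs signal with $s(\varphi)=S$, the re-decay fit has significance exactly $Z_*(S)$.*

*(b) $Z_*(S)\ge Z[\varphi]$. Equality requires $\theta\varphi=w_\theta$ almost everywhere for some $\theta>0$. For a cut, the inequality is strict unless $\beta=1$ almost everywhere on the orbits with $a>0$.*

*(c) There is a Higgs signal with $s(\varphi)=S$ for which $Z_{\rm opt}=Z_*(S)$. Hence no analysis can guarantee more than $Z_*(S)$, even if it is told the true signal.*

*(d) As $S\to0$, the ratio $Z_*(S)/Z[\varphi]$ tends to the gain $G$ given by*

$$G^2=\frac{b(\varphi^2)}{V},\qquad V=\int\frac{a(y)^2}{K(y)}\,\mu(dy).\tag{3.3}$$

*Proof.* (a) By Eqs. (2.1)–(2.3), $s(w_\theta)=\theta S$ for every such signal. Replacing the sum in Eq. (2.5) by $b(w_\theta)+s(w_\theta)$ gives $T=Z_*(S)^2$.

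(b) The derivative of $\beta\psi(w)$ at $w=w_\theta$ is $\beta(e^{w_\theta}-1)=\tau_\theta(y)$, which is constant on each orbit. Strict convexity of $\psi$ gives

$$\beta\psi(w)\ge\beta\psi(w_\theta)+\tau_\theta(y)\,(w-w_\theta),\tag{3.4}$$

with equality only at $w=w_\theta$. If $w$ has orbit mean $\theta a$, the last term integrates to zero on each orbit. Therefore

$$b(\psi(w))\ge\Psi(\theta),\tag{3.5}$$

with equality only if $w=w_\theta$ almost everywhere.

The supremum in Eq. (3.1) is attained at some $\theta_0>0$. Applying Eq. (3.5) to $w=\theta_0\varphi$ proves the inequality and the condition for equality.

For a cut, note that $w_{\theta_0}$ is positive throughout each orbit with $a>0$. Equality then forces $\varphi=1$ on that orbit. Hence $w_{\theta_0}$ is constant there, and so is $\beta$, whose mean is one.

(c) Consider the Higgs signal $s_\theta$ with $\pi=\tau_\theta\mu$. Its yield is $S(\theta)=\int a\,\tau_\theta\,d\mu$. By Eq. (2.4) and dominated convergence, $S(\theta)$ is finite and continuous, with $S(0)=0$. By monotone convergence it tends to infinity with $\theta$. We can therefore choose $\theta$ such that $S(\theta)=S$.

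For this signal $r=\tau_\theta/\beta$, so $w_\theta=\ln(1+r)$. The equality case of Eq. (3.2) gives

$$Z_{\rm opt}^2=2\{\theta S-\Psi(\theta)\}\le Z_*(S)^2 .$$

The reverse inequality follows from (a) and Eq. (3.2).

(d) Let $0\le w\le c$ have orbit mean $a$, and put $v=b(w^2)$. For $t\ge0$ we have $t^2/2\le\psi(t)\le e^tt^2/2$. Using these bounds in Eq. (3.1), with $\theta=S/v$ for the lower estimate, gives

$$\frac{S^2}{v}\big(2-e^{cS/v}\big)\le Z[w]^2\le\frac{S^2}{v}.\tag{3.6}$$

In particular, $Z[\varphi]^2/S^2\to1/b(\varphi^2)$.

For any weight, the Cauchy–Schwarz inequality gives

$$\Big(\int w\,dq_y\Big)^2\le K(y)\int\beta w^2\,dq_y .\tag{3.7}$$

Applied to $w_\theta$, it gives $\Psi(\theta)\ge\theta^2V/2$, and hence $Z_*(S)^2\le S^2/V$.

For the opposite bound, take $\delta>0$ and define

$$K_\delta=\int\frac{dq_y}{\beta+\delta}\ge\frac1{1+\delta},\qquad w^\delta=\frac{a}{(\beta+\delta)K_\delta}.$$

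This weight is bounded and has orbit mean $a$, so Eq. (3.5) gives $Z_*(S)\ge Z[w^\delta]$. Moreover,

$$b\big((w^\delta)^2\big)\le\int\frac{a^2}{K_\delta}\,d\mu ,$$

and the right-hand side tends to $V$ as $\delta\to0$ by dominated convergence. Letting $S\to0$ in Eq. (3.6), and then $\delta\to0$, gives $Z_*(S)^2/S^2\to1/V$. ∎

The continuum background does not have the mass peak and angular distribution of a Higgs decay, so $\beta\ne1$. Both selections of Ref. [1] are therefore strictly improved, for both benchmark processes and at every mass. Each is improved by a single function $Z_*(S)$, which can be computed from SM events alone.

Part of this gain is the familiar one from fitting the mass peak. However, the theorem also applies when $\varphi$ already includes such a fit. By part (b), an analysis escapes improvement only if it is proportional to the exact log-likelihood ratio of some Higgs signal.

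One can also avoid choosing between the two networks. For small signals, a weight $w$ has significance $s(w)/\sqrt{b(w^2)}$, which we use in the next statement. Let $\varphi_1$ and $\varphi_2$ be the SC and AD selections, with orbit means $a_i$, backgrounds $B_i$ and gains $G_i$. Define

$$A(y)=\max_{i=1,2}\frac{a_i(y)}{\sqrt{B_i}},\qquad \frac1{G_{12}^2}=\int\frac{A^2}{K}\,d\mu .$$

**Corollary 2.** *For every Higgs signal, the weight $w_A=A/(K\beta)$ has at least $G_{12}$ times the significance of the better of the two selections. No single weight guarantees a larger factor, and*

$$G_{12}^{-2}\le G_1^{-2}+G_2^{-2}.$$

*Proof.* The orbit mean of $w_A$ is $A$, so $s(w_A)=\int A\,d\pi\ge\max_i s(\varphi_i)/\sqrt{B_i}$. Direct integration gives $b(w_A^2)=G_{12}^{-2}$, which proves the first claim.

Suppose that $w$, normalized to $b(w^2)=1$, guarantees a factor $\gamma$. Taking $\pi$ concentrated at one value of $y$ shows that $\int w\,dq_y\ge\gamma A(y)$. Equation (3.7) then gives $1\ge\gamma^2G_{12}^{-2}$.

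The last inequality follows from $A^2\le a_1^2/B_1+a_2^2/B_2$. ∎

When $G_{12}>1$, one statistic beats both networks for every model, with no trials factor. A sufficient condition is that both $G_i$ exceed $\sqrt2$. Otherwise the two re-decay fits can be run separately, at a trials factor of at most two.

In practice, $\beta$ is replaced by a network estimate $\hat\beta>0$, and orbit integrals are replaced by sums. For an observed event $(y,z_1)$, draw independent re-decays $z_2,\dots,z_N$. Let a subscript $i$ denote evaluation at $(y,z_i)$. Solve

$$\sum_{i=1}^N\ln\big(1+\tau/\hat\beta_i\big)=\theta\sum_{i=1}^N\varphi_i\tag{3.8}$$

for $\tau$, and give the event the weight $\hat w_\theta=\ln(1+\tau/\hat\beta_1)$. Yields now include the average over re-decays.

**Proposition 3.**

*(a) For every $N$, every $\hat\beta$ and every Higgs signal, $s(\hat w_\theta)=\theta S$.*

*(b) If $\hat\beta=\beta$, the fit based on $\hat w_\theta$ has significance at least $Z[\varphi]$ for every $N$.*

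*(c) Suppose that $|\ln(\hat\beta/\beta)-c(y)|\le\Delta$ for some function $c$. Then the weight $\hat w=a/(\hat K\hat\beta)$, with $\hat K=\int dq_y/\hat\beta$, has small-signal gain at least $G/\cosh\Delta$.*

*Proof.* Write $w_i=\ln(1+\tau/\hat\beta_i)$, and note that $\tau$ is symmetric in $z_1,\dots,z_N$.

(a) For a signal event, the $z_i$ are independent with law $q_y$. The mean of $w_1$ is therefore the mean of $N^{-1}\sum_iw_i$, which is $\theta a(y)$ by Eq. (3.8).

(b) For a background event, the joint law of the $z_i$ has the extra factor $\beta_1$. By symmetry,

$$b(\psi(\hat w_\theta))=\int\mu(dy)\;\mathbb E\Big[\frac1N\sum_i\beta_i\psi(w_i)\Big],$$

where the expectation is over independent draws from $q_y$. Summing the convexity inequality (3.4) over $i$ and using Eq. (3.8) gives $\sum_i\beta_i\psi(w_i)\le\sum_i\beta_i\psi(\theta\varphi_i)$. Hence $b(\psi(\hat w_\theta))\le b(\psi(\theta\varphi))$. Together with (a), this proves the claim.

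(c) The orbit mean of $\hat w$ is $a$. Put $R=e^c\beta/\hat\beta$, and let $\langle\cdot\rangle$ denote the mean under the probability law $dq_y/(K\beta)$. Then

$$\int\beta\hat w^2\,dq_y=\frac{a^2}{K}\,\frac{\langle R^2\rangle}{\langle R\rangle^2}.$$

Since $(R-e^{-\Delta})(R-e^{\Delta})\le0$, we have

$$\langle R^2\rangle\le2\langle R\rangle\cosh\Delta-1\le\langle R\rangle^2\cosh^2\Delta .$$

Thus $b(\hat w^2)\le V\cosh^2\Delta$. ∎

Imperfect training therefore never changes the signal response. It affects only the background term, which can be checked on independent SM events.

We next bound the gain for the dominant background, top-quark pairs. Let $M^2=m_t^2-m_W^2$, so that $M\approx153$ GeV. Let $E$ be the larger of the two lepton energies in the rest frame of the jet pair, and let $\vartheta$ be the angle between that lepton and $n$. Define the band

$$F=\big\{z:\ mE\,(1-|\cos\vartheta|)>M^2\big\}.$$

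Let $f(y)=q_y(F)$ and $\xi(y)=\int_F\beta\,dq_y$ be the fractions of signal and background in this band.

**Proposition 4.** *The band contains no correctly measured $t\bar t$ event whose two $b$-jets and two leptons come from on-shell top and $W$ decays. For any background and any analysis,*

$$G^2\ge\frac{b(\varphi^2)}{\int a^2\min(1,\ \xi/f^2)\,d\mu},$$

*where the minimum is taken to be one if $f=0$. In particular, suppose that a cut accepts whole orbits, all with $f\ge f_0$, and that a fraction $\bar\xi$ of its background lies in the band. Then $G\ge f_0/\sqrt{\bar\xi}$.*

*Proof.* The first claim is the known lepton–$b$ mass endpoint. For a $b$ quark and a lepton from the same top quark, $2p_b\cdot p_\ell\le2p_b\cdot p_W=M^2$. In the rest frame of the pair, $2p_\pm\cdot p_\ell=mE(1\mp\cos\vartheta)$. One of these two values must be at most $M^2$, so the event lies outside $F$.

The Cauchy–Schwarz inequality on $F$ gives $K\ge f^2/\xi$. Inserting this and $K\ge1$ into Eq. (3.3) gives the general bound. In the special case $a$ is zero or one, and the denominator is at most $\bar\xi B/f_0^2$. ∎

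On these orbits the background cost is set by off-shell, mismeasured and non-top events. For example, $f_0=1/2$ gives $G>2$ whenever $\bar\xi<1/16$.

Heavy resonances populate such orbits. Before acceptance cuts, the band covers at least half of the solid angle when $E\ge2M^2/m$. Consider $X\to HH\to b\bar bWW^*$ at parton level, with two leptonic decays and one on-shell $W$. Let $E_0$ be the energy of the lepton from that $W$ in the rest frame of its parent Higgs boson. From $m_W^2\le4E_0E_\nu$ and $E_\nu\le m_H/2$, we get $E_0\ge m_W^2/(2m_H)$.

By isotropy, the energy of this lepton in the $b\bar b$ frame is uniform between $E_0e^{-\chi}$ and $E_0e^{\chi}$, where $\cosh\chi=m_X^2/(2m_H^2)-1$. It follows that

$$\Pr\Big(E<\frac{2M^2}{m_H}\Big)\le\frac{2M^2}{m_W^2\sinh\chi}.$$

Take $m_t=172.5$ GeV, $m_W=80.4$ GeV and $m_H=125$ GeV. For $m_X=0.7$, $1$, $1.5$ and $2$ TeV, the band then covers at least half of the solid angle in at least 50%, 76%, 89% and 94% of the decays, respectively. The bound is uninformative at 0.5 TeV.

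Finally, we examine Eq. (2.1) when jet energies are mismeasured. Suppose that the jet directions are exact and the momenta are multiplied by positive factors $\lambda_\pm$. Let these factors be independent of each other and of the event, and identically distributed with $\operatorname{Var}(\ln\lambda_\pm)=\sigma^2$.

Let $h(u,o)$ be the true signal density before preselection, with respect to the invariant measure $du$ and a fixed measure $do$. Assume that it is twice continuously differentiable in $u$, and define

$$C=\int\Big|\partial_t^2\,h(u\cosh t+n\sinh t,\ o)\big|_{t=0}\Big|\;du\,\frac{d\Omega_n}{4\pi}\,do .$$

**Proposition 5.** *Let $g$ be the law of $m_H\sqrt{\lambda_+\lambda_-}$, and let $s$ be the measured signal. If $w$ has orbit mean $\theta a$, then*

$$|s(w)-\theta s(\varphi)|\le\frac{\sigma^2}{4}\,C\,\sup|w-\theta\varphi| .$$

*Proof.* Put $\bar\lambda=\sqrt{\lambda_+\lambda_-}$ and $d=\frac12\ln(\lambda_+/\lambda_-)$. The mismeasurement multiplies the mass by $\bar\lambda$ and maps $(u,n)$ to

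$$\Phi_d(u,n)=(u\cosh d+n\sinh d,\ \ u\sinh d+n\cosh d).$$

This map preserves $du\,d\Omega_n$. Indeed, the rescaling multiplies the two-particle phase space, which is proportional to $m^3dm\,du\,d\Omega_n$, by $\bar\lambda^4$. The factor $m^3dm$ alone accounts for this.

Let $h_t(u,n,o)=h(u\cosh t+n\sinh t,o)$. Given $(\bar\lambda,d)$, the measured density is $h_{-d}$. Exchanging $\lambda_+$ and $\lambda_-$ fixes $\bar\lambda$ and reverses $d$, so we may replace this density by $(h_d+h_{-d})/2$. Taylor's formula gives

$$\frac{h_d+h_{-d}}2-h_0=\frac12\int_{-|d|}^{|d|}(|d|-|t|)\,\partial_t^2h_t\,dt .$$

Because the maps $\Phi_t$ form a measure-preserving flow, $\partial_t^2h_t$ has $L^1$ norm $C$ for every $t$. The right-hand side therefore has norm at most $Cd^2/2$, whose mean is $C\sigma^2/4$.

Let $s_0$ be the intensity obtained from $h_0$ and the line shape $g$. Multiplication by $\epsilon\le1$ cannot increase the norm, so $\|s-s_0\|_1\le C\sigma^2/4$ after preselection. Since $s_0$ is a Higgs signal, $s_0(w-\theta\varphi)=0$, and the claim follows. ∎

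The error is thus of second order in the resolution. For $\sigma=0.15$ the coefficient $\sigma^2/4$ is about $0.006$, although $C$ can be large for sharply peaked production spectra.

Wrong jet pairings, which matter for $X\to SH$, add a nonnegative intensity to the signal. Since $w_\theta\ge0$, the significance is at least $Z_*$ evaluated at the correctly paired yield. If a fraction $\kappa$ of the selected signal is wrongly paired, the small-signal gain is at least $(1-\kappa)G$. Neither effect changes the distribution of the test statistic under the background hypothesis.

## 4 Conclusion

Ref. [1] found that the better of a supervised classifier and an autoencoder depends on the signal. We have shown that each is strictly outperformed, for every Higgs production model, by a fit built from the same network and from re-decays of SM events. The guaranteed significance is exactly $Z_*(S)$, and a perfectly trained supervised analysis cannot guarantee more. The same construction improves any fixed weight that is not already an exact log-likelihood ratio. For small signals, we also found the best single weight for competing with both networks at once.

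These results concern the Asimov significance with a known background. They are exact for signals of the form (2.1). We have bounded the effects of multiplicative energy errors and wrong pairings, but not those of hard QCD radiation or background systematic uncertainties.

We have not evaluated $G$ numerically for the networks of Ref. [1], and it may be close to one for an analysis that is already nearly optimal. That evaluation requires only the trained networks, the SM sample, and the Higgs line shape and preselection efficiency.
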